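# FLOPS, TATE CURVES AND DERIVED CATEGORIES

Claude

*Autonomous unpublished manuscript*

Kapranov and Vasserot [9] lifted the McKay correspondence to an equivalence of derived categories. Their theorem applies to any surface with a holomorphic symplectic form, and its proof is local. It became a basic instance of the conjecture of Bondal–Orlov [3] and Kawamata [10] that K-equivalent smooth projective varieties have equivalent derived categories.

The conjecture is known for threefolds [4, 10] and for Mukai flops [10, 14]. It is also known for symplectic resolutions, locally over the base [2, 8], and for hyperkähler varieties of $K3^{[n]}$ and Kummer type [13, 5]. Birational projective symplectic fourfolds are connected by Mukai flops [15], so it holds for all of them. Zhang and Zhang [16] recently disproved the companion statement for K-inequalities, leaving the case of K-equivalence open.

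The statement makes sense for arbitrary complex manifolds. Our goal is to show that in this generality it is false in every dimension $n\geq 4$ (Theorem 4.1). It fails already for holomorphic symplectic fourfolds, and for a map which replaces one compact irreducible surface by another. To our knowledge these are the first K-equivalent manifolds whose derived categories are shown to be inequivalent. The two fourfolds are not even homeomorphic, in contrast with Huybrechts' theorem [7] on birational hyperkähler manifolds.

The construction places the Tate curve over the two sides of the Atiyah flop and twists it by the tautological line bundles. This produces a K-equivalence which changes the parity of the intersection form, and hence of the Euler form. The idea of using the parity of the Euler form as an obstruction comes from [16], where it excludes exceptional objects.

We do not settle the conjecture for projective varieties. Our manifolds are not compact, and they carry no Kähler metric. What the theorem shows is that the crepancy condition alone, even with a symplectic form, does not imply a derived equivalence.

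## §1. A flop of Tate curves.

**1.1.** For a complex manifold $Y$ we denote by $D(Y)$ the bounded derived category of $\mathcal O_Y$-modules with coherent cohomology. The subcategory of objects with compact support is denoted $D_c(Y)$. All functors are exact and $\mathbb C$-linear.

Two manifolds $Y^-,Y^+$ are *K-equivalent* if there are a manifold $R$ and proper bimeromorphic morphisms $R\to Y^\pm$ whose relative canonical divisors are equal.

**1.2.** We recall Kodaira's construction [11] of the Tate curve over the disc $\Delta=\{|z|<1\}$. For $i\in\mathbb Z$ put
$$W_i=\{(a_i,b_i)\in\mathbb C^2:\ |a_ib_i|<1\}.$$
Glue $\{a_i\neq0\}\subset W_i$ to $\{b_{i+1}\ne0\}\subset W_{i+1}$ by
$$a_{i+1}=a_i^2b_i,\qquad b_{i+1}=a_i^{-1}.$$
The function $z=a_ib_i$ is globally defined. The shift of indices acts freely and properly, and the quotient is a smooth surface $\mathcal E$, proper over $\Delta$. Its fiber over $z\neq0$ is $\mathbb C^*/z^{\mathbb Z}$, and its fiber over $0$ is a nodal rational curve. We use three standard properties.

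(i) The group $\mathbb C^*$ acts on $\mathcal E$ by $(a_i,b_i)\mapsto(ta_i,t^{-1}b_i)$. On the smooth fibers this is the action by translations.

(ii) The natural map $s:W_0\to\mathcal E$ is a local isomorphism. For $ab\ne0$ the point $s(a,b)$ is the class of $a$ in $\mathbb C^*/(ab)^{\mathbb Z}$. The image of $\{a\neq0\}$ is the complement of the node, and $s$ is injective on $\{a\ne0,\ b=0\}$.

(iii) The surface $\mathcal E$ is a family of Weierstrass cubics. In particular addition is given by rational functions with holomorphic coefficients. So the closure $G\subset \mathcal E\times_\Delta\mathcal E\times_\Delta\mathcal E$ of the graph of addition in the smooth fibers is analytic.

**1.3.** Let $z:T\to\Delta$ be a holomorphic submersion and $L$ a line bundle on $T$. Twisting $T\times_\Delta\mathcal E$ by the $\mathbb C^*$-torsor $L^\times$, by means of (i), we get a manifold $\mathcal E(T,L)$ which is proper over $T$. By (ii) there is a local isomorphism
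$$\{(t,a,b):\ a\in L_t,\ b\in L_t^{-1},\ ab=z(t)\}\longrightarrow\mathcal E(T,L).\tag{1.3.1}$$
The open subset $\{a\neq0\}$ is $L^\times$. It maps onto the complement of the locus of nodes, and this locus has codimension 2. Two distinct points of $L^\times$ have the same image if and only if they lie over the same point $t$, with $z(t)\ne0$, and differ by a power of $z(t)$.

**1.4.** Let $V=\mathbb C^2$ and consider the quadratic cone
$$Q=\{\xi\in V\otimes V^*:\ \det\xi=0,\ |\mathrm{tr}\,\xi|<1\},\qquad z=\mathrm{tr}\,\xi .$$
Its two small resolutions are
$$T^-=\{(\xi,\ell)\in Q\times\mathbb P(V):\ \xi\in\ell\otimes V^*\},\qquad T^+=\{(\xi,m)\in Q\times\mathbb P(V^*):\ \xi\in V\otimes m\}.$$
We also write $\ell$ and $m$ for the tautological line bundles. The function $z$ is a submersion on $T^\pm$, since it is a nonzero linear form on each fiber of the projection to $\mathbb P^1$. Put
$$X^-=\mathcal E(T^-,\ell),\qquad X^+=\mathcal E(T^+,m^{-1}).$$
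These fourfolds are proper over $Q$. Let $C^\pm\subset T^\pm$ and $S^\pm\subset X^\pm$ be the reduced fibers over the vertex $0\in Q$.

Writing $\xi=v\otimes w$, we identify the two torsors with
$$\Omega^-=\{(v,w):\ v\ne0\},\qquad \Omega^+=\{(v,w):\ w\neq0\}.$$
Here $(v,w)\in V\times V^*$ is subject to $|\langle v,w\rangle|<1$. The coordinate $a$ is $v$ in the first case and $w^{-1}$ in the second. In both cases $t\in\mathbb C^*$ acts by $(v,w)\mapsto(tv,t^{-1}w)$. Thus the torsors coincide over $Q\setminus 0$, and we get an isomorphism
$$\varphi:\ X^-\setminus S^-\ \xrightarrow{\ \sim\ }\ X^+\setminus S^+ .$$

**Proposition.** *(a) The closure of the graph of $\varphi$ in $X^-\times X^+$ is analytic, and proper over both factors.*

*(b) The manifolds $X^\pm$ carry holomorphic symplectic forms, which correspond under $\varphi$ and pull back to $\sum dw_j\wedge dv_j$ on $\Omega^\pm$.*

*Proof:* (a) The closure is contained in $X^-\times_QX^+$, so it is proper over both factors. This fiber product maps to
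$$T^-\times_QT^+=\{(\xi,\ell,m):\ \xi\in\ell\otimes m\}.$$
Analyticity can be checked locally over the latter space. Choose local generators $v_0$ of $\ell$ and $w_0$ of $m$, and write
$$\xi=e\,v_0\otimes w_0,\qquad y=\langle v_0,w_0\rangle,\qquad z=ey .$$
The generators trivialize the two torsors, by $v=a^-v_0$ and $w=w_0/a^+$. The equation $v\otimes w=\xi$ becomes $a^-=e\,a^+$. So over $\{z\neq0\}$ the graph of $\varphi$ is given by
$$x^-=x^++s(e,y),\qquad x^\pm\in\mathcal E.$$

The section $s(e,y)$ is holomorphic everywhere, including along $e=0$, by 1.2(ii). Hence the condition $(x^+,s(e,y),x^-)\in G$ defines an analytic set which agrees with the graph over $\{z\ne0\}$. The closure of the graph is the union of those irreducible components of this set on which $z$ does not vanish identically.

(b) Let $\theta=\langle w,dv\rangle$. The substitution $(v,w)\mapsto(z^kv,z^{-k}w)$ takes $\theta$ to $\theta+k\,dz$. By 1.3, the form $d\theta$ therefore descends to the complement of the nodes in $X^\pm$. It extends across the nodes by Hartogs' theorem. The square of the extension is a section of the canonical bundle with no zeros outside a set of codimension 2, so it has no zeros. The two forms correspond under $\varphi$ by construction. ∎

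Let $R$ be a resolution of the closure of the graph. The squares of the symplectic forms have the same pullback to $R$, and its divisor is the relative canonical divisor for both projections. Thus $X^-$ and $X^+$ are K-equivalent.

## §2. Intersection numbers.

**2.1.** The surface $S^\pm$ is a bundle of nodal curves over $C^\pm\simeq\mathbb P^1$. It is obtained from the Hirzebruch surface $\mathbb F_1=\mathbb P(\mathcal O\oplus\mathcal O(-1))$ by gluing the zero section to the section at infinity. In particular it is irreducible.

**Lemma.** *(a) We have $S^\pm\cdot S^\pm=0$.*

*(b) No neighborhood of $S^\pm$ is Kähler.*

*Proof:* (a) The map $\pi:X^\pm\to T^\pm$ is proper, and it is a submersion at the general point of $S^\pm$. So the class of $S^\pm$ in $H^4_c(X^\pm,\mathbb Z)$ is the pullback of the class of $C^\pm$. The square of the latter lies in $H^8_c(T^\pm,\mathbb Z)=0$.

(b) The classes of the two sections of $\mathbb F_1$ differ by the class of a ruling. Both sections map isomorphically onto the double curve of $S^\pm$. So the image of a ruling is a compact curve homologous to zero. ∎

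**2.2.** Fix $w_0\in V^*\setminus0$, and let $p\in S^+$ be the image of $(0,w_0)\in\Omega^+$. For small $\varepsilon$, the map $\Omega^+\to X^+$ is an open embedding near the closure of
$$B=\{|v|<\varepsilon,\ |w-w_0|<\varepsilon\}.$$
We regard $\overline B$ as a subset of $X^+$. It meets $S^+$ along $\{v=0\}$. The Lagrangian disc
$$N=\{w=w_0\}\subset B$$
meets $S^+$ transversally at $p$.

**Lemma.** *The map $\varphi^{-1}:N\setminus p\to X^-$ extends to an embedding of the blow-up of $N$ at $p$. The exceptional curve is mapped into $S^-$.*

*Proof:* The blow-up is the set of pairs $(\ell,v)$ with $v\in\ell$ and $|v|<\varepsilon$. In the notation of (1.3.1), send such a pair to the point given by
$$t=(v\otimes w_0,\ \ell),\qquad a=v\in\ell,\qquad b=w_0|_\ell\in\ell^{-1}.$$
Then $ab=\langle v,w_0\rangle=z(t)$, so the map is well defined. For $v\neq0$ its value is the image of $(v,w_0)\in\Omega^-$, as required. It is an embedding because its composition with the projection to $T^-$ is one. ∎

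**2.3.** We now complete the disc $N$ to a projective plane. Let $(q,\eta)$ be the canonical coordinates on $T^*\mathbb C^2\subset T^*\mathbb P^2$. The equations $q=v$, $\eta=w-w_0$ identify $\overline B$ with a subset of $T^*\mathbb P^2$, compatibly with the symplectic forms. Consider the compact sets
$$A=\{|v|=\varepsilon,\ |w-w_0|\le\varepsilon\}\subset X^+,\qquad A'=\{|q|\le\varepsilon,\ |\eta|=\varepsilon\}\subset T^*\mathbb P^2 .$$
The first is disjoint from $S^+$, and the second is disjoint from the zero section $P\simeq\mathbb P^2$.

Let $\widehat Y^+$ be obtained by gluing $X^+\setminus A$ to $T^*\mathbb P^2\setminus A'$ along $B$. Every point of $\overline B\setminus B$ has been removed from at least one of the two pieces. So the graph of the gluing is closed, and $\widehat Y^+$ is Hausdorff. It is a symplectic fourfold containing $S^+$ and the Lagrangian plane $P$. These meet only at $p$, and $P\cap B=N$.

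Let $\widehat Y^-$ be obtained from $\widehat Y^+$ by replacing $S^+$ with $S^-$. That is, we glue $\widehat Y^+\setminus S^+$ to $X^-\setminus\varphi^{-1}(A)$ by $\varphi$. Since $X^\pm\to Q$ is proper, the preimages of the neighborhoods of $0\in Q$ form a basis of neighborhoods of $S^\pm$. It follows that $\widehat Y^-$ is Hausdorff. It follows also that the rule
$$U\longmapsto (U\setminus S^-)\cup S^+\tag{2.3.1}$$
is a bijection from open neighborhoods of $S^-$ in $\widehat Y^-$ to open neighborhoods of $S^+$ in $\widehat Y^+$. By Proposition 1.4, corresponding neighborhoods are symplectic and K-equivalent.

By Lemma 2.2, the closure $\widetilde P$ of $P\setminus p$ in $\widehat Y^-$ is a smooth compact surface, isomorphic to the blow-up of $P$ at $p$. It is Lagrangian by continuity. Put
$$Z^+=S^+\cup P,\qquad Z^-=S^-\cup\widetilde P .$$
A compact analytic subset of a manifold is a subcomplex of a triangulation. So $Z^-$ has arbitrarily small open neighborhoods which retract onto it by deformation. Let $Y^-$ be one of them, and let $Y^+$ correspond to it under (2.3.1). Then $Y^+$ is connected and contains $Z^+$.

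**2.4. Proposition.** *(a) We have $P\cdot P=3$ in $Y^+$.*

*(b) We have $H_j(Y^-,\mathbb Z)=0$ for $j>4$, and the intersection form on $H_4(Y^-,\mathbb Z)$ is even.*

*Proof:* The normal bundle of a smooth Lagrangian surface is its cotangent bundle. So the self-intersection of such a surface, if compact, is its topological Euler characteristic. Thus
$$P\cdot P=3,\qquad \widetilde P\cdot\widetilde P=4 .$$
The manifold $Y^-$ has the homotopy type of the compact surface $Z^-$. Its homology therefore vanishes above degree 4, and $H_4$ is freely generated by the irreducible components $S^-$ and $\widetilde P$. By Lemma 2.1, for all integers $\alpha,\beta$ we have
$$(\alpha S^-+\beta\widetilde P)^2=2\alpha\beta\,(S^-\cdot\widetilde P)+4\beta^2,$$
which is even. ∎

**Remark.** Near $S^-$, the surface $\widetilde P$ projects isomorphically to an open part of the divisor $\{\xi\in\ell\otimes w_0\}\subset T^-$. This divisor has degree $-1$ on $C^-$. So the Gram matrices of $(S^+,P)$ and $(S^-,\widetilde P)$ are
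$$\begin{pmatrix}0&1\\1&3\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&-1\\-1&4\end{pmatrix}.$$
These are the odd and the even unimodular lattices of signature $(1,1)$. They become isometric over $\mathbb Z[1/2]$, so rational invariants of the forms do not detect the difference.

## §3. Euler forms.

**3.1.** For objects $E,F$ of $D(Y)$ write $\mathrm{Hom}^\bullet(E,F)=\bigoplus_k\mathrm{Hom}(E,F[k])$.

**Lemma.** *An object $E$ has compact support if and only if $\mathrm{Hom}^\bullet(E,F)$ is finite-dimensional for all $F\in D(Y)$.*

*Proof:* If $E$ has compact support, then $R\mathcal Hom(E,F)$ is bounded, coherent and compactly supported. Its cohomology is finite-dimensional by the Cartan–Serre theorem.

Otherwise the support of $E$ contains an infinite closed discrete set $\{y_i\}$. The sheaf $F=\bigoplus_i\mathcal O_{y_i}$ is coherent. It has every finite partial sum as a direct summand, and $\mathrm{Hom}^\bullet(E,\mathcal O_{y_i})\neq0$ for each $i$. So $\mathrm{Hom}^\bullet(E,F)$ is infinite-dimensional. ∎

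Hence any equivalence $D(Y)\simeq D(Y')$ restricts to an equivalence $D_c(Y)\simeq D_c(Y')$. On $D_c(Y)$ we have the Euler form
$$\chi(E,F)=\sum_k(-1)^k\dim\mathrm{Hom}(E,F[k]),$$
which is preserved by fully faithful functors.

**3.2.** We use the Riemann–Roch theorem in the following form. Resolving $E\in D_c(Y)$ near its support by real-analytic vector bundles, Atiyah and Hirzebruch [1] attach to it a class in the topological K-group with compact supports $K_c(Y)$. This class is additive in triangles, and compatible with tensor products and duality. Let
$$\mathrm{ch}(E)\in H^{ev}_c(Y,\mathbb Q)$$
be its Chern character. The Riemann–Roch theorem for complex spaces [12] gives
$$\chi(Y,E)=\int_Y\mathrm{ch}(E)\,\mathrm{td}(Y).$$
Applying it to $E^\vee\otimes^LF$, we get
$$\chi(E,F)=\int_Y\mathrm{ch}(E)^\vee\,\mathrm{ch}(F)\,\mathrm{td}(Y).\tag{3.2.1}$$
Here $^\vee$ multiplies the component of degree $2k$ by $(-1)^k$.

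**Proposition.** *Let $Y$ have complex dimension $2d$, and suppose that $H_j(Y,\mathbb Z)=0$ for $j>2d$. Let $E$ be an object of $D_c(Y)$ or of $D_c(Y\times\mathbb P^1)$. Then there is a class $x\in H_{2d}(Y,\mathbb Z)$ such that*
$$\chi(E,E)=(-1)^d\,x\cdot x .$$

*Proof:* By Poincaré duality, $H^j_c(Y,\mathbb Z)=0$ for $j<2d$. By the Atiyah–Hirzebruch spectral sequence, every element of $K_c(Y)$ then has filtration at least $2d$. So its Chern character starts in degree $2d$, and the component of that degree is the image of an integral class [1].

For $E\in D_c(Y)$, let $x$ be the Poincaré dual of this integral class. Only the product of the two leading components contributes to (3.2.1), and the formula follows.

Now let $E\in D_c(Y\times\mathbb P^1)$, and let $h$ be the class of a point of $\mathbb P^1$. Write
$$\mathrm{ch}(E)=u+u'h,\qquad u,u'\in H_c^{ev}(Y,\mathbb Q).$$
Here $u$ is the Chern character of the restriction of the class of $E$ to a fiber $Y$. Since $\mathrm{td}(\mathbb P^1)=1+h$, formula (3.2.1) gives
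$$\chi(E,E)=\int_Y\bigl(u^\vee u+u^\vee u'-u'^\vee u\bigr)\,\mathrm{td}(Y).$$
Again only the components of degree $2d$ contribute, so the last two terms cancel. The first term is $(-1)^dx\cdot x$, where $x$ is dual to an integral lift of the leading component of $u$. ∎

## §4. Applications to derived categories.

**4.1. Theorem.** *For every $n\ge4$ there are connected K-equivalent complex manifolds $M^-$, $M^+$ of dimension $n$ with the following properties.*

*(a) The categories $D(M^-)$ and $D(M^+)$ are not equivalent.*

*(b) There is no fully faithful functor $D_c(M^+)\to D_c(M^-)$.*

*If $n$ is even, the manifolds are holomorphic symplectic, and the bimeromorphic map preserves the symplectic forms. If $n=4$, this map is an isomorphism outside one compact irreducible surface on each side.*

*Proof:* Write $n=4+2r+\epsilon$, with $r\geq0$ and $\epsilon\in\{0,1\}$. Put
$$M^\pm=Y^\pm\times T^*\mathbb P^r\times\mathbb P^\epsilon .$$
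These manifolds are K-equivalent by 2.3, and the last two assertions hold by construction. By Lemma 3.1 it remains to prove (b).

The manifold $Y^-\times T^*\mathbb P^r$ has complex dimension $2d$, where $d=2+r$. By Proposition 2.4 and the Künneth formula, its homology vanishes above degree $2d$. Moreover every class of degree $2d$ has the form $x\times[\mathbb P^r]$ with $x\in H_4(Y^-,\mathbb Z)$. The square of such a class is
$$(-1)^r(r+1)\,x\cdot x,$$
and $x\cdot x$ is even. Proposition 3.2 now gives
$$\chi(E,E)\in 2(r+1)\,\mathbb Z\qquad\text{for all }E\in D_c(M^-).\tag{4.1.1}$$

On the other hand, $\Lambda=P\times\mathbb P^r$ is a compact Lagrangian submanifold of $Y^+\times T^*\mathbb P^r$. So $\mathcal Ext^k(\mathcal O_\Lambda,\mathcal O_\Lambda)=\Omega^k_\Lambda$, and
$$\chi(\mathcal O_\Lambda,\mathcal O_\Lambda)=\sum_k(-1)^k\chi(\Lambda,\Omega_\Lambda^k)=3(r+1).$$
By the Künneth formula, the object $F=\mathcal O_{\Lambda\times\mathbb P^\epsilon}$ of $D_c(M^+)$ also has $\chi(F,F)=3(r+1)$. This number is not divisible by $2(r+1)$. By (4.1.1), $F$ has no possible image under a fully faithful functor. ∎

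**4.2. Corollary.** *The K-equivalent symplectic fourfolds $Y^-$ and $Y^+$ are not homeomorphic, and they are not connected by Mukai flops. The subcategories of objects supported on $Z^-$ and on $Z^+$ are not equivalent.*

*Proof:* The first assertion follows from Proposition 2.4. By the same proposition $Y^-$ contains no Lagrangian plane, since such a plane has self-intersection 3. So no Mukai flop can be performed on $Y^-$. For the last assertion, note that the object $\mathcal O_P$ used in the proof of Theorem 4.1 is supported on $Z^+$. ∎

Since $Y^-$ can be taken arbitrarily small, the obstruction does not come from the behavior of the manifolds at infinity.

**Remark.** The following picture, which is not used in the proofs, explains the example. On the infinite cyclic cover, $S^-$ becomes an infinite chain of surfaces $\mathbb F_1$. One may think of $\varphi$ as a sequence of Mukai flops along this chain, each of which turns the next surface into a plane. A finite sequence must begin with a plane, and so with a class of odd square. A periodic sequence has no beginning, and the odd class is missing.

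The same periodicity produces the null-homologous curve of Lemma 2.1(b). Thus $Y^\pm$ cannot be open subsets of projective manifolds. Whether some other K-equivalence can change the parity of the Euler form between projective varieties remains open.

## References

[1] M. F. Atiyah, F. Hirzebruch, Analytic cycles on complex manifolds, *Topology* **1** (1962), 25–45.

[2] R. Bezrukavnikov, D. Kaledin, McKay equivalence for symplectic resolutions of quotient singularities, *Proc. Steklov Inst. Math.* **246** (2004), 13–33.

[3] A. Bondal, D. Orlov, Derived categories of coherent sheaves, *Proc. ICM (Beijing, 2002)*, vol. II, 47–56.

[4] T. Bridgeland, Flops and derived categories, *Invent. Math.* **147** (2002), 613–632.

[5] W. Donovan, C. Wang, N. Zhang, D-equivalence conjecture for hyperkähler varieties of generalized Kummer type, arXiv:2611.04118.

[7] D. Huybrechts, Compact hyperkähler manifolds: basic results, *Invent. Math.* **135** (1999), 63–113.

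[8] D. Kaledin, Derived equivalences by quantization, *Geom. Funct. Anal.* **17** (2008), 1968–2004.

[9] M. Kapranov, E. Vasserot, Kleinian singularities, derived categories and Hall algebras, *Math. Ann.* **316** (2000), 565–576.

[10] Y. Kawamata, D-equivalence and K-equivalence, *J. Differential Geom.* **61** (2002), 147–171.

[11] K. Kodaira, On compact analytic surfaces II, *Ann. of Math.* **77** (1963), 563–626.

[12] R. N. Levy, The Riemann–Roch theorem for complex spaces, *Acta Math.* **158** (1987), 149–188.

[13] D. Maulik, J. Shen, Q. Yin, R. Zhang, The D-equivalence conjecture for hyper-Kähler varieties via hyperholomorphic bundles, *Invent. Math.* (2025).

[14] Y. Namikawa, Mukai flops and derived categories, *J. Reine Angew. Math.* **560** (2003), 65–76.

[15] J. Wierzba, J. A. Wiśniewski, Small contractions of symplectic 4-folds, *Duke Math. J.* **120** (2003), 65–95.

[16] N. Zhang, S. Zhang, Counterexamples to the inequality part of the DK conjecture in every dimension at least three, arXiv:2612.01502.
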